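\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Acc}{Acc}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\P{{\mathbb{P}}}
\def\V{{\mathcal{V}}}
\def\cO{{\mathcal{O}}}
\newcommand{\one}[1]{\mathbf{1}_{#1}}

\begin{document}
\title[Optimal bounds and accumulation points]{Optimal bounds and accumulation points for stable surfaces with one cyclic quotient singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Torres bounded the singularity of a stable surface with one cyclic quotient singularity in terms of $K^2$, a number $\delta$ of exceptional divisors, and a minimal model. We prove bounds which depend only on $K^2$ and $\delta$, which hold also for rational surfaces, and which are attained for all values of the invariants. We then show how all accumulation points of the volumes of these surfaces arise, with no assumption on the minimal model or on the type of the cyclic singularity. The accumulation points of second order are exactly the positive integers. The least volume is $1/19$, the least accumulation point is $1/3$, and we list all accumulation points smaller than $1$.
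\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the volumes $K^2$ of complex stable surfaces, in the sense of \cite{KSB,Ale}, whose only singular point is a cyclic quotient singularity. The volumes of all stable surfaces satisfy the descending chain condition \cite{Ale}, but they accumulate, as Blache found in \cite{Bla}. Alexeev and Liu \cite{AL} proved that the accumulation points are rational. The least of them is $1/825$ \cite{LL}, and there are accumulation points of infinite order \cite{Sha,LS}. On the effective side, T-singularities were bounded in terms of $K^2$ by Rana and Urz\'ua \cite{RU} and by Figueroa, Rana and Urz\'ua \cite{FRU}, for surfaces which are not rational.

\vspace{0.3cm}

Our starting point is the work of Torres \cite{Tor}. Let $W$ be a stable surface whose only singularity is of type $\frac1n(1,q)$. Write $n/q=[b_1,\dots,b_r]$, and let $0<q'<n$ be the inverse of $q$ modulo $n$. Let $X\to W$ be the minimal resolution, with exceptional chain $C=C_1+\dots+C_r$. The number
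$$d=K_W^2+\frac{2(n-1)-q-q'}{n}$$
is a positive integer, and $K_W^2\le d<K_W^2+2$. A morphism $\pi\colon X\to S$ to a minimal model is a composition of blow-ups. Let $E_1,\dots,E_m$ be the total transforms of their exceptional curves, and let $\delta$ be the number of $E_i$ with $E_i\cdot C=1$. If $X$ is rational, we choose $\pi$ so that $\delta$ is as large as possible. Torres proved \cite[Thm.~1.1]{Tor} that
\begin{align*}
\sum_{j=1}^r(b_j-2)&\le 2d-2K_S^2+\delta-\pi^*K_S\cdot C,\\
r&\le 13K_W^2-2K_S^2+38-\frac{2+q+q'}{n}+\delta-\pi^*K_S\cdot C .
\end{align*}
She used this to describe how the volumes accumulate when $K_S$ is nef and the singularities are generalized T-singularities with a fixed center \cite[Thm.~1.9]{Tor}. She left open the case of other cyclic singularities, and the case of rational surfaces, where there is no evident bound for $-\pi^*K_S\cdot C$. We treat both. Our first result removes $S$ from the inequalities.

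\begin{theorem}\label{bounds}
Let $W$ be a stable surface whose only singularity is the cyclic quotient singularity $[b_1,\dots,b_r]$. Then
\begin{align*}
\sum_{j=1}^r(b_j-2)&\le 4d-1, & r&\le 10d+19 &&\text{if }\delta=0,\\
\sum_{j=1}^r(b_j-2)&\le 4d-2+\delta, & r&\le 10d+10+\delta &&\text{if }\delta\ge1 .
\end{align*}
For all $d\ge1$ and $\delta\ge0$, each of the two bounds is attained by some $W$ with these invariants.
\end{theorem}

Thus the right coefficient of $K_W^2$ in the bound for the length is $10$. When $K_S$ is nef, the first inequality of Torres remains the better bound for $\sum(b_j-2)$. The coefficient $4$ is forced by rational surfaces.

Next we show that large values of $\delta$ come from a single operation.

\begin{definition}\label{defwind}
A \emph{handle} is a $(-1)$-curve $F$ with $F\cdot C=2$ which meets $C$ at two distinct points, one of them on an end of $C$. Say that this point is on $C_1$ and the other one is on $C_j$, where $j=1$ is allowed. We say that $F$ \emph{joins} $C_1$ to $C_j$. To \emph{wind} along $F$ at the end $C_1$ is to blow up the point on $C_j$ and to add the strict transform of $F$ to the chain. The new chain is
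$$[2,b_1,\dots,b_{j-1},b_j+1,b_{j+1},\dots,b_r].$$
The exceptional curve $F'$ is a handle joining the new end to $C_j$, and we call it the \emph{successor} of $F$. Winding several times along $F$ means winding along $F$, $F'$, and so on.
\end{definition}

When $j=r$, a winding is a step of the T-chain algorithm. We will see that winding a stable surface gives a stable surface with the same $d$ and larger volume. We call $W$ \emph{primitive} if it is not a winding of another stable surface. Every $W$ is obtained from a primitive one by windings.

\begin{theorem}\label{primitive}
If $W$ is primitive, then $\sum_{j=1}^r(b_j-2)\le 4d$ and $r\le 10d+19$.
\end{theorem}

Let $\V$ be the set of volumes of stable surfaces whose only singularity is a cyclic quotient singularity. We write $\Acc$ for the set of accumulation points.

\begin{theorem}\label{acc}
Let $\{W_k\}$ be a sequence of such surfaces with bounded volumes.
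\begin{enumerate}
\item The set $\{K_{W_k}^2\}$ has an accumulation point if and only if $\delta(W_k)$ is unbounded, if and only if infinitely many singularities occur.
\item Let $\nu\in\Acc(\{K^2_{W_k}\})$. There are one primitive surface $W$ and a subsequence with $K^2_{W_k}\to\nu$, such that each $W_k$ in it has the singularity and the volume of a surface obtained from $W$ by windings.
\item The set $\Acc(\V)$ consists of the positive integers and of the numbers
$$d-1+\frac{1}{[b_r,b_{r-1},\dots,b_{j+1}]},$$
taken over the stable surfaces with a handle joining $C_1$ to $C_j$, $j<r$.
\item We have $\Acc(\Acc(\V))=\Z_{>0}$, and $\V$ has order type $\omega^3$.
\end{enumerate}
\end{theorem}

Part (2) gives the description by blow-ups asked for at the end of \cite{Tor}, except that our initial surface $W$ need not have the singularity of a term of the sequence. Below the first accumulation point of second order, the answer is explicit.

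\begin{theorem}\label{small}
The minimum of $\V$ is $1/19$, and it is attained only with the singularity $[2,4,3]$. The accumulation points of $\V$ smaller than $1$ are exactly the numbers
$$\xi(u,w)=1-\frac{1}{u+2-\frac1w},\qquad w\in\Big\{v,\ v+\frac1{u+1}\Big\},$$
where $u\ge0$ and $1\le v\le 9$ are integers, and $(u,w)\ne(0,1)$. The first ten are $\frac13,\frac25,\frac37,\dots,\frac9{19},\frac12$.
\end{theorem}

The proofs rest on the Zariski decomposition of $2K_X+C$. The use of this divisor comes from the theory of rational plane curves, see Kumar--Murthy \cite{KM} and Palka \cite{Pal}. Windings appear in \cite[Example~2.7]{Tor}, which is modeled on \cite{Bla}. That they preserve stability is shown in \cite[Prop.~4.16]{Tor} for generalized T-singularities and handles joining the two ends. The divisors counted by $\delta$ were studied through long diagrams in \cite{RU,Tor}. We do not use that classification.

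\section{Preliminaries}

We use the classification of surfaces as in \cite{BHPV}. A \emph{pair} $(X,C)$ is a smooth projective surface $X$ with a chain $C=C_1+\dots+C_r$ of smooth rational curves such that $C_i^2=-b_i\le-2$. The chain has a projective contraction $\phi\colon X\to W$ \cite{Art}. We call the pair \emph{stable} if $K_W$ is ample. Inside a continued fraction, $2^a$ stands for $a$ entries equal to $2$. The symbol $\one{i=j}$ is $1$ if $i=j$, and $0$ otherwise.

Write $K=K_X$ and
$$H=\phi^*K_W=K+\sum_{i=1}^r(1-\alpha_i)C_i .$$
We have $0<\alpha_i\le1$, $\alpha_1=(q+1)/n$ and $\alpha_r=(q'+1)/n$. Put
$$M=2K+C,\quad s=K\cdot C=\sum_{i=1}^r(b_i-2),\quad d=K\cdot(K+C),\quad \theta=\alpha_1+\alpha_r.$$
If $s>0$, then $\alpha_i<1$ for all $i$. The divisor $A=\sum\alpha_iC_i=K+C-H$ satisfies $A\cdot C_i=-\one{i=1}-\one{i=r}$, so $A^2=-\theta$. Also $C^2=-s-2$. It follows that
\begin{gather}
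H^2=d-2+\theta,\qquad M^2=4d-2-s,\qquad H\cdot M=2H^2,\label{basic}\\
M\cdot C_i=b_i-2-\one{i=1}-\one{i=r}.\label{MC}
\end{gather}
In particular, $d$ is the number defined in the introduction.

An \emph{exceptional divisor} $E$ is the pull-back of a $(-1)$-curve under a birational morphism from $X$ to a smooth surface. Its \emph{root} is the strict transform of that curve. The divisor $E$ has degree $-1$ on its root and nonnegative degree on every other curve. We have $M\cdot E=E\cdot C-2$. We define $\delta$ for any pair as in the introduction.

\begin{lemma}\label{exc}
Distinct exceptional divisors satisfy $E\cdot E'\ge0$. If the pair is stable, then $E\cdot C\ge1$, and $E\cdot C\ge2$ unless the root of $E$ lies in $C$. In particular $\delta\le r$ for a stable pair.
\end{lemma}

\begin{proof}
Write $E-E'=Z-Z'$, with $Z\le E$ and $Z'\le E'$ effective and without common components. Then $-2-2E\cdot E'=(Z-Z')^2\le Z^2+Z'^2<0$, which proves the first claim.

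For the second one (cf.\ \cite[Lemma~2.5]{Tor}), note that $E$ contains a $(-1)$-curve, so $H\cdot E>0$. This says that $\sum(1-\alpha_i)C_i\cdot E>1$. Hence the positive numbers among the $C_i\cdot E$ add up to at least $2$, and only the root can give a negative one. Finally, the divisors $E_1,\dots,E_m$ of a morphism $\pi$ have distinct roots.
\end{proof}

Undoing a winding may destroy stability, so we work in a larger class.

\begin{definition}
A pair is \emph{good} if $s>0$, $d\ge1$, $|M|\neq\emptyset$, and $M\cdot D\ge0$ for every curve $D\not\subset C$.
\end{definition}

\begin{remark}\label{minusone}
Suppose that $|M|\ne\emptyset$. A curve $D\not\subset C$ with $M\cdot D<0$ has $D^2<0$ and $K\cdot D<0$. So it is a $(-1)$-curve with $D\cdot C\le1$.
\end{remark}

\begin{proposition}\label{stablegood}
A stable pair has $\chi(\cO_X)\ge1$ and $d\ge1$. It is good if $s>0$.
\end{proposition}

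\begin{proof}
We have $d=H^2+2-\theta>0$. Suppose that $\chi(\cO_X)\le0$. If $X$ is ruled, then the base is irrational. So $C$ lies in a fiber and $H$ is negative on the general fiber, which is absurd. Otherwise the minimal model $S$ is abelian, bielliptic, or properly elliptic with Euler number $0$. Such a surface contains no rational curves. Then $K_S=\pi_*H$ is big, which is absurd too.

Since $H\cdot(K-M)=-H^2<0$, we have $h^2(M)=0$. Riemann--Roch gives $h^0(M)\ge\chi(\cO_X)+d-1\ge1$. We conclude by Remark~\ref{minusone} and Lemma~\ref{exc}.
\end{proof}

\begin{lemma}\label{cycle}
Assume that $s>0$. Let $F$ be a $(-1)$-curve with $F\cdot C\ge2$ and $H\cdot F\le0$. Then $C+F$ supports a $\Q$-divisor $B\neq0$ with $B^2\ge0$. If $F$ misses $C_1$ or $C_r$, then we can take $B^2>0$.
\end{lemma}

\begin{proof}
Let $C_i$ and $C_j$ be the first and the last components met by $F$. Put $\Gamma=F+C_i+\dots+C_j$. By adjunction, $K+\Gamma$ is nonnegative on each component of $\Gamma$. Hence so is
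$$B=F+\sum_{h=i}^j\alpha_hC_h=K+\Gamma-H+\sum_{h<i\text{ or }h>j}(1-\alpha_h)C_h .$$
Moreover $B\cdot C_i>0$ if $i>1$, and $B\cdot C_j>0$ if $j<r$.
\end{proof}

\begin{proposition}\label{criterion}
For a good pair, $H$ is nef. The pair is stable if and only if $H^2>0$ and no $(-2)$-curve is disjoint from $C$.
\end{proposition}

\begin{proof}
The system $|2K_W|$ contains $\phi_*|M|$, so it is not empty. Let $D\not\subset C$ be a curve. Suppose either that $H\cdot D<0$, or that $H\cdot D=0$ and $H^2>0$. In both cases $\phi(D)^2<0$, so $C+D$ is negative definite. Also $K\cdot D\le-\sum(1-\alpha_i)C_i\cdot D$. Thus $D$ is a $(-1)$-curve, or a $(-2)$-curve disjoint from $C$, and in the latter case $H\cdot D=0$. A $(-1)$-curve has $D\cdot C\ge2$ because the pair is good, and this contradicts Lemma~\ref{cycle}. The Nakai--Moishezon criterion finishes the proof.
\end{proof}

When $|M|\neq\emptyset$, we denote by $\Sigma$ the support of the negative part of the Zariski decomposition of $M$. It is negative definite. Since the positive part is nef, we have the following rule.
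\begin{equation}\label{Z}
\text{If $M\cdot D<0$, or if $M\cdot D=0$ and $D$ meets $\Sigma$, then $D\subset\Sigma$.}
\end{equation}
By negative definiteness, two $(-1)$-curves in $\Sigma$ are disjoint. For the same reason, a $(-1)$-curve in $\Sigma$ has intersection number at most $1$ with the sum of the $(-2)$-curves in $\Sigma$.

\section{Bounding the singularity}

Definition~\ref{defwind} makes sense for every pair. Let $\sigma\colon(X',C')\to(X,C)$ be a winding along $F$. We denote strict transforms by the same letters. From $C'=\sigma^*(C+F)-2F'$ we get
\begin{equation}\label{windeq}
M'=\sigma^*(M+F),\qquad d'=d,\qquad s'=s+1,\qquad r'=r+1 .
\end{equation}

\begin{lemma}\label{wind}
The following statements hold.
\begin{enumerate}
\item If $(X,C)$ is good, then so is $(X',C')$. In this case every curve $D\not\subset C'+F'$ with $M'\cdot D=0$ is disjoint from $F+F'$.
\item If $(X,C)$ is stable, then so is $(X',C')$, and $H'^2>H^2$.
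\item A good pair in which a handle meets an end of self-intersection $-2$ is a winding of a good pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $M'\cdot F'=0$. For $D\not\subset C'+F'$ we have $M'\cdot D=M\cdot\sigma(D)+F\cdot\sigma(D)$, and both terms are nonnegative.

(2) Here $s>0$, because $K$ is not nef. So both pairs are good. Say that the blown-up point lies on $C_j$. Then $H'=\sigma^*H+\alpha_jF'+\Delta$, where $\Delta$ is supported on $C'$. On the components of $C'$, the divisor $\Delta$ has the same degrees as $-\sigma^*H-\alpha_jF'$. These are nonpositive and not all zero, so all coefficients of $\Delta$ are positive. Since $H'$ and $H$ are nef and $H\cdot F>0$, we get
$$H'^2\ge H'\cdot\sigma^*H=H^2+\Delta\cdot\sigma^*H>H^2 .$$
By (1), a $(-2)$-curve disjoint from $C'$ would come from a $(-2)$-curve disjoint from $C$. Now apply Proposition~\ref{criterion}.

(3) We start with an observation. If a pair has $|M|\ne\emptyset$ and a handle meets an end of self-intersection $-2$, then its other point on $C$ does not lie on a $(-2)$-curve of $C$. Otherwise, by \eqref{MC} and \eqref{Z}, all these curves would lie in $\Sigma$, against negative definiteness.

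Let $(X',C')$ be the given pair and $F'$ its handle. By the observation, contracting $F'$ exhibits it as a winding of a pair $(X,C)$ along a handle $F$. On $X'$ we have $M'\cdot F=-1$ and $(M'-F)\cdot F'=-1$. So $F+F'$ is fixed in $|M'|$, and $|M|\ne\emptyset$ by \eqref{windeq}. The observation, applied to $F$, gives $s>0$. Suppose that $M\cdot D<0$ for a curve $D\not\subset C$. Then $D\ne F$ is a $(-1)$-curve, and $(M+F)\cdot D\ge0$ gives $F\cdot D\ge1$. Thus $F+D$ is nef and $M\cdot(F+D)<0$, a contradiction.
\end{proof}

\begin{lemma}\label{words}
A nonempty sequence of windings of a good pair $(X,C)$ is of one of the following types.
\begin{itemize}
\item[(A)] All the windings are along one handle which joins $C_1$ to $C_r$.
\item[(B)] There are $a\ge0$ windings at the left end along a handle $F$ joining $C_1$ to $C_j$, and $u\ge0$ windings at the right end along a handle $G$ joining $C_r$ to $C_i$. If both handles are used, they are disjoint and the order of the windings is immaterial. The new chain is $[2^a,b_1,\dots,b_r,2^u]$, with $a$ added to $b_j$ and $u$ added to $b_i$.
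\end{itemize}
Every handle of the final pair is the last successor of a handle that was used, or comes from a handle of $(X,C)$ disjoint from those used. In type {\rm(A)}, the number $n(1-\theta)=n-q-q'-2$ does not change.
\end{lemma}

\begin{proof}
By Lemma~\ref{wind}(1), after a winding along $F$ every handle other than $F'$ comes from a handle disjoint from $F$. By induction, this proves the claim about handles. It also shows that an end lying in the total transform of $F$ is met by no handle other than the current successor of $F$.

Say that the first winding is at the left end along $F$. Consider the first winding at the right end, if there is one. If it is along a successor of $F$, then $F$ joins $C_1$ to $C_r$. From then on both ends lie over $F$, and we have type (A). Otherwise it is along a handle $G$ disjoint from $F$. From then on the two ends lie over $F$ and $G$, and we have type (B).

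Finally, put $c=(qq'-1)/n$. For $[b_1+1,b_2,\dots,b_r,2]$ the triple $(n,q,q')$ becomes $(2n+2q-q'-c,\ 2q-c,\ n+q)$, as in \cite[Prop.~4.1]{Tor}. So $n-q-q'$ is preserved.
\end{proof}

We call a good pair \emph{unwound} if no handle meets an end of self-intersection $-2$. By Lemma~\ref{wind}(3), every good pair is obtained from an unwound one by windings.

Let $(X,C)$ be unwound. The \emph{string} at the left end is the maximal subchain $C_1,\dots,C_l$ of $(-2)$-curves, where $l\ge0$. The end is \emph{special} if its string meets a $(-1)$-curve $L_1$ with $L_1\cdot C=2$. Otherwise it is \emph{ordinary}. Put
\begin{align*}
N_1&=L_1+C_1+\dots+C_l, & \kappa_1&=1 &&\text{if it is special,}\\
N_1&=\sum_{i=1}^l\Big(1-\frac{i}{l+1}\Big)C_i, & \kappa_1&=\frac{l}{l+1} &&\text{if it is ordinary.}
\end{align*}
We define $L_2$, $N_2$ and $\kappa_2$ at the right end in the same way. Let $N^{\circ}$ be the sum of the $N_i$ over the ordinary ends.

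\begin{proposition}\label{zariski}
Let $(X,C)$ be unwound, with $s\ge2$. If the left end is special, then $N_1$ is an exceptional divisor with root $C_1$. If moreover $l=1$, then $L_1$ passes through $C_1\cap C_2$. The same holds at the right end. The Zariski decomposition of $M$ has the form $M=P+N_1+N_2$, and
\begin{equation}\label{sformula}
s=4d-2+\kappa_1+\kappa_2-P^2 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{MC} and \eqref{Z}, the strings and the curves $L_i$ lie in $\Sigma$. So $L_1$ meets the union of the strings exactly once, and it misses $L_2$. It meets its string at $C_1$ or at $C_l$, since otherwise some $C_{i-1}+2C_i+2L_1+C_{i+1}$ would have square $0$. If it meets $C_1$, then it is not a handle, so it passes through $C_1\cap C_2$, and $l=1$. Thus $L_1$ always meets $C_l$, and the first claims follow.

The divisors $N_1$ and $N_2$ have disjoint supports, and $N_i^2=-\kappa_i$. The divisor $P=M-N_1-N_2$ is orthogonal to all their components. We claim that $P\cdot D\ge0$ for every other curve $D\subset\Sigma$.

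\textbf{Case (1).} Assume that $D\not\subset C$ and $P\cdot D<0$. Let $\tau\colon X\to Y$ contract the special $N_i$. Then $P=\tau^*(2K_Y+\tau_*(C-N^\circ))$, and $\tau(D)^2<0$. So $\tau(D)$ is a $(-1)$-curve, and $\tau(D)\cdot\tau_*(C-N^\circ)<2$. Let $C^*$ be the part of $C$ outside the strings. We get $\tau(D)\cdot\tau_*C^*\le1$. Since $\tau_*C^*$ has multiplicity $2$ at the image of each special $N_i$, the curve $\tau(D)$ misses these points. Thus $D$ is a $(-1)$-curve with $D\cdot C^*\le1$. As $M\cdot D\ge0>P\cdot D$, it meets an ordinary string. It meets the strings only once, so $D\cdot C=2$. Then that end is special, a contradiction.

\textbf{Case (2).} Assume that $D=C_i$. Write $C^*=C_{l+1}+\dots+C_p$. By \eqref{MC},
$$P\cdot C_i\ge b_i-2-\one{i=l+1}-\one{i=p}-(L_1+L_2)\cdot C_i,$$
where we omit $L_1$ or $L_2$ at an ordinary end. If $C_i$ meets neither of them, the right side is nonnegative, because $b_{l+1},b_p\ge3$ and $s\ge2$.

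Suppose that $C_i$ meets $L_1$. The contraction of $N_1$ raises $C_i^2$ by $4l+1\ge5$ if $i=l+1$. Otherwise $l\geq 2$, and it raises $C_i^2$ by $l+1\ge3$. Since $C_i\subset\Sigma$, its image in $Y$ still has negative square. Hence $b_i\ge4+2\cdot\one{i=l+1}$, and $b_i\ge7$ if $C_i$ also meets $L_2$. In both cases $P\cdot C_i\ge0$. The case of $L_2$ is symmetric, so the claim is proved.

Let $N$ be the negative part of $M$. By the claim, $N-N_1-N_2$ is nonnegative on every curve of $\Sigma$. Since it is supported on $\Sigma$, we get $N\le N_1+N_2$. Thus $\Sigma$ is the support of $N_1+N_2$, and orthogonality gives $N=N_1+N_2$. Now \eqref{sformula} follows from \eqref{basic}.
\end{proof}

\begin{proposition}\label{sum}
Let $(X,C)$ be a good pair with $s\ge2$, obtained by $t$ windings from an unwound pair $(X_0,C^0)$. Then $s_0:=K_{X_0}\cdot C^0\ge2$. If $e$ is the number of special ends of $C^0$, then
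$$\delta=t+e\qquad\text{and}\qquad s\le 4d-2+\max(1,\delta).$$
\end{proposition}

\begin{proof}
Suppose that $s_0=1$. Then $t\ge1$, so $C^0$ has a handle $F$, and $C^0=[3,2^{c-1}]$ for some $c\ge1$. Here $\alpha_i=(c+i)/(2c+1)>1/2$. So $H_0\cdot F<0$, against Proposition~\ref{criterion}. Hence $s_0\geq2$, and Proposition~\ref{zariski} applies to $X_0$.

Let $T_1,\dots,T_t$ be the total transforms in $X$ of the successive handles. Omitting pull-backs, \eqref{windeq} gives
$$M=P+N_1+N_2+T_1+\dots+T_t .$$
By \eqref{Z}, a handle of $X_0$ is either disjoint from $N_1+N_2$, or equal to $L_1$ or $L_2$. So the handles of $X_0$ that are used and the special $N_i$ can be contracted together. Therefore the $T_i$ and the special $N_i$ are $t+e$ distinct members of the orthogonal system $E_1,\dots,E_m$ of one morphism $\pi$. They are orthogonal to $P$ and to $N^\circ$, so each of them has $M\cdot E=-1$.

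The windings do not touch $N^\circ$, whose coefficients are less than $1$. By Lemma~\ref{exc}, any other exceptional divisor $E$ has $M\cdot E\ge N^\circ\cdot E>-1$. This proves that $\delta=t+e$.

By \eqref{sformula}, we have $s\le 4d-2+\lfloor\kappa_1+\kappa_2\rfloor+t$. Always $\lfloor\kappa_1+\kappa_2\rfloor\le\max(1,e)$. If $t\ge1$, then one end of $C^0$ meets a handle, so its string is empty and $\lfloor\kappa_1+\kappa_2\rfloor=e$.
\end{proof}

\begin{proposition}\label{length}
Let $(X,C)$ be a stable pair.
\begin{enumerate}
\item If $X$ is rational, then $r\le 9-d+s$.
\item If $X$ is not rational and is minimal, then $\delta=0$ and $r\le10d+19$.
\item If $X$ is neither rational nor minimal, then $s\ge2$ and $r\le 10d+10+\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $C$ is negative definite, Noether's formula gives
\begin{equation}\label{hodge}
r\le h^{1,1}(X)-1=9+10p_g-8h^1(\cO_X)-K^2 .
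\end{equation}
As $K^2=d-s$, this proves (1).

Let $X$ be not rational. By Proposition~\ref{stablegood} it is not ruled, so $K_S$ is nef. Put $\lambda=\pi^*K_S\cdot C\ge0$ and $\mu=\sum_{i=1}^m(E_i\cdot C-1)$. Then
$$s=\lambda+\mu+m,\qquad d=K_S^2+\lambda+\mu .$$
Lemma~\ref{exc} gives $m\le\mu+\delta$. It also gives $\mu\ge1$ if $m\ge1$, because $E_m$ is a $(-1)$-curve.

We claim that $p_g\le K_S^2+\lambda+1$. This is clear in Kodaira dimension $0$. For $S$ of general type, it follows from $K_S^2\ge1$ and Noether's inequality $p_g\le K_S^2/2+2$. If $S$ is properly elliptic, then $H$ is positive on a general fiber, so $C$ has a horizontal component and the base is $\P^1$. The canonical bundle formula then gives $\lambda\ge\chi(\cO_S)-2=p_g-1$.

Thus $p_g\le d-\mu+1$, and \eqref{hodge} yields $r\le 10d+19-10\mu+m$. This proves (2). If $m\ge1$, then $s\geq2$ and $r\le10d+19-9\mu+\delta\le 10d+10+\delta$.
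\end{proof}

The next three examples show that the bounds are attained.

\begin{example}\label{tetragonal}
Fix $d\ge1$ and a map $f\colon\P^1\to\P^1$ of degree $4$ with a fiber $Z_0=2x+y+z$, where $x,y,z$ are distinct. For a map $g\colon\P^1\to\P^1$ of degree $d+3$, let $B\subset\P^1\times\P^1$ be the image of $(f,g)$. We prescribe $g|_{Z_0}$, which is possible by polynomial interpolation, and we take $g$ general subject to this.

If $Z\subset\P^1$ has length at most $8$, then $H^1(g^*T_{\P^1}(-Z))=0$, so $g\mapsto g|_Z$ is a smooth morphism. Hence, with $g|_{Z_0}$ fixed, the restriction to any subscheme of length at most $4$ disjoint from $Z_0$ is still smooth. So $g$ embeds the general fiber of $f$, and the ramified fibers other than $Z_0$. In an unramified fiber, it is a condition of codimension two to identify three points, or two pairs of points, or two points with a common tangent in $B$. The fibers move in one parameter, so none of this happens.

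Therefore, away from $Z_0$, the curve $B$ has only nodes, at most one in each fiber $\Phi$ of the first projection. The same holds at $Z_0$ for both choices below. Blow up the $3(d+2)$ nodes. On the resulting surface,
$$B^2=-4d,\qquad K^2=2-3d,\qquad 2K+B\sim(d-1)\Phi ,$$
and the fibers contain no $(-2)$-curves.

(i) Let $d\ge2$, and let $g$ embed $Z_0$. With $C=B$ we get a good pair with invariant $d$ and $H^2=d-2+1/d>0$. A $(-2)$-curve disjoint from $C$ is orthogonal to $M$, so it would lie in a fiber. Hence the pair is stable. The exceptional curves over the nodes are disjoint handles. After $t$ windings we have $s=4d-2+t$, and $\delta=t$ by Proposition~\ref{sum}.

(ii) Let $d\ge1$. Let $g(x)=g(y)\ne g(z)$, with $g$ unramified at $x$. One branch of this node is simply tangent to the fiber. So, after the blow-ups, $B$ passes through the common point of the two components $C_1,C_3$ of that fiber. Blow up this point, and let $E$ be the exceptional curve. Then $C=C_1+B+C_3$ is a chain $[2,4d+1,2]$ with invariant $d$, and
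$$M\sim(d-1)\Phi+E+C_1+C_3\equiv\big(d-\tfrac12\big)\Phi+\tfrac12(C_1+C_3).$$
The pair is good, and $\theta>1$. It is stable by the argument in (i). Every exceptional divisor has degree at least $-1/2$ on $M$. Hence $\delta=0$, while $s=4d-1$.
\end{example}

\begin{example}\label{coble}
For $1\le v\le9$ there is a rational elliptic surface with a section whose singular fibers are one $I_v$ and $12-v$ fibers $I_1$ \cite{Per}. Contract the section to get a surface $Y$ with $K_Y^2=1$. Let $\Phi$ be the image of a fiber $I_1$. Let $\Theta+T$ be the image of the fiber $I_v$, where $\Theta$ is the component meeting $\Phi$. The only curves orthogonal to $K_Y$ are the $v-1$ components of $T$.

\emph{First type.} Blow up the node of $\Phi$, and a node of $\Theta+T$ lying on $\Theta$. Let $F$ and $G$ be the exceptional curves. The strict transform of $\Phi+\Theta+T$ is a chain $C=[3,2^{v-1},3]$. The handle $F$ joins $C_1$ to itself, and $G$ joins $C_r$ to $C_2$.

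\emph{Second type.} Glue the normalizations of $\Phi$ and $\Theta$ over $\Phi\cap\Theta$. This gives an unramified stable map of genus $0$ to $Y$, whose deformation space has dimension at least $-K_Y\cdot(\Phi+\Theta)-1=1$. Both components have normal bundle $\cO(-1)$, so they are rigid, and a general deformation has irreducible source. Its image $B\sim\Phi+\Theta$ keeps the nodes of $\Phi$ and of $\Theta$, and meets $T$ transversally as $\Theta$ does. By the genus formula it has no other singularities. Blow up the two nodes of $B+T$ which correspond to those above. The strict transform of $B+T$ is $C=[4]$ if $v=1$, and $C=[3,2^{v-2},3]$ if $v\ge2$. Now $F$ joins $C_1$ to itself, and $G$ joins $C_r$ to $C_1$.

In both types $M\sim0$ and $d=1$, so the pairs are good and unwound. Wind the first type once along $F$. We get $[2,4,2^{v-1},3]$, with $H^2=v/(10v+9)$. Wind the second type once along each of $F$ and $G$. Both ends become $(-2)$-curves, so $\theta>1$ and $H^2>0$. By Lemma~\ref{wind}(1), a $(-2)$-curve disjoint from the new chain misses the preimage of $\Phi$ in the first type, and the preimages of $F$ and $G$ in the second. So its image in $Y$ is a curve orthogonal to $K_Y$ and not in $T$, which is impossible. Hence these pairs are stable, and so are all their windings.
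\end{example}

\begin{example}\label{elliptic}
For every $k\ge1$ there are coprime complex polynomials $f,g$ of degrees $2k,3k$ with $\deg(f^3-g^2)=k+1$ \cite{Sto}. Take $k=2\chi$ with $\chi\ge2$. As in \cite{Shi}, the equation $y^2=x^3-3fx+2g$ defines a minimal elliptic surface $S\to\P^1$ with a fiber $I_{10\chi-1}$ at infinity. It has $h^{1,1}=10\chi$ and a section $O$ with $O^2=-\chi$, and $K_S$ is equivalent to $\chi-2$ fibers. Let $\Theta$ be the component at infinity which meets $O$.

(i) Take $\chi=d+2$ and $X=S$. Let $C$ consist of $O$ and the fiber at infinity, except for one neighbor of $\Theta$. Then $C=[\chi,2^{10\chi-2}]$ and $r=10d+19$.

(ii) Take $\chi=d+1$, and blow up a node of the fiber at infinity lying on $\Theta$. The strict transforms of $O$ and of this fiber form $C=[\chi,3,2^{10\chi-3},3]$, with $r=10d+10$. The exceptional curve is a handle.

In both cases $K\cdot(K+C)=d$ and $r=h^{1,1}(X)-1$. So $W$ has Picard number one. Since $K_W$ is equivalent to a nonzero effective divisor, it is ample. In (i) we have $\delta=0$. In (ii), after $t$ windings, we have $r=10d+10+t$. The divisors $E_i$ are then the total transforms of the $t+1$ successive handles, and \eqref{windeq} gives $\delta=t$.
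\end{example}

\begin{proof}[Proof of Theorem~\ref{bounds}]
The bound for $s$ is trivial if $s\le1$. Otherwise it follows from Propositions~\ref{stablegood} and~\ref{sum}. The bound for $r$ follows from Proposition~\ref{length}, which in the rational case gives $r\le 3d+7+\max(1,\delta)$.

The bounds for $r$ are attained in Example~\ref{elliptic}. The bound for $s$ is attained in Example~\ref{tetragonal}(ii) if $\delta=0$, and in Example~\ref{tetragonal}(i) if $\delta\ge1$ and $d\ge2$. For $d=1$, wind the first type of Example~\ref{coble} $t\geq1$ times along $F$. Then $s=2+t$, and $\delta=t$ by Proposition~\ref{sum}.
\end{proof}

\begin{lemma}\label{twice}
Let $(X,C)$ be primitive, with $s\ge2$. Then $\delta\le2$. If $\delta=2$, then $b_1=b_r=2$.
\end{lemma}

\begin{proof}
Obtain $(X,C)$ from an unwound pair by $t$ windings. We claim that no handle is wound along twice. Otherwise, by Lemma~\ref{words}, we may assume that the last two windings are along a handle and its successor. Let $(X',C')$ be the good pair between them, and let $F'$ be that successor. We show that $(X',C')$ is stable, which contradicts primitivity.

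By Lemma~\ref{wind}(1), a $(-2)$-curve disjoint from $C'$ also misses $F'$. It would give a $(-2)$-curve in $X$ disjoint from $C$, so there is none. By Proposition~\ref{criterion}, it remains to exclude $H'^2=0$. In that case $d=1$ and $\theta'=1$, by \eqref{basic}. By \eqref{windeq}, some member of $|M'|$ contains $F'$. This implies that $H'\not\equiv0$. Since $H'$ is nef and $H'\cdot M'=0$, it also implies that $H'\cdot F'=0$. By the Hodge index theorem, $C'+F'$ supports no divisor of positive square. So $F'$ joins the two ends of $C'$, by Lemma~\ref{cycle}. Then Lemma~\ref{words} gives $\theta=1$, that is, $H^2=0$. This is absurd, and the claim follows.

Thus there is at most one winding at each end, and none at a special end. A special end meets no handle, so it remains a $(-2)$-curve. The lemma follows from $\delta=t+e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{primitive}]
By Lemma~\ref{twice}, we have $s\le1$ or $\delta\le2$. So $s\le4d$ by Theorem~\ref{bounds}. The three cases of Proposition~\ref{length} give $r\le3d+9$, $r\le10d+19$ and $r\le10d+12$.
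\end{proof}

\section{Accumulation points for an arbitrary cyclic quotient singularity}

If a handle $F$ joins $C_1$ to $C_j$, we call $[b_r,\dots,b_{j+1}]$ the \emph{tail} of $F$. We write $x(F)$ for the reciprocal of this continued fraction, with $x(F)=0$ if $j=r$. Note that $0\le x(F)<1$.

\begin{lemma}\label{limit}
Let $F$ be a handle of a stable pair, joining $C_1$ to $C_j$. The volumes of the surfaces obtained by $a$ windings along $F$ at the left end increase strictly to $d-1+x(F)$ as $a\to\infty$.
\end{lemma}

\begin{proof}
They increase strictly by Lemma~\ref{wind}(2). For these surfaces $n\to\infty$ and $q/n=1/[2^a,\dots]\to1$. Also $q'/n=1/[b_r,\dots,b_{j+1},b_j+a,\dots]\to x(F)$. Now use \eqref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{acc}]
Only finitely many values of $d$ occur. By Theorem~\ref{bounds} and Lemma~\ref{exc}, the numbers $\delta(W_k)$ are bounded if and only if finitely many singularities occur. The volume is determined by $d$ and the singularity. So every accumulation point is the limit of a subsequence with pairwise distinct singularities.

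Consider any subsequence with pairwise distinct singularities. Obtain each $W_k$ from a primitive surface by windings. By Theorem~\ref{primitive}, these primitive surfaces have finitely many chains, so the number of windings tends to infinity. After passing to a subsequence, the following data are constant: the number $d$, the primitive chain, the type in Lemma~\ref{words}, and the positions of the handles used. Let $W$ be the primitive surface of one term. On $W$ we can perform the same windings that produce any $W_k$ of the subsequence. The result is a stable surface with the singularity and the volume of $W_k$. This proves (2).

Passing to a further subsequence and reversing the chain if necessary, we are in one of three cases.

\textbf{Case (1).} The type is (A), along a handle $F$. By Lemma~\ref{words}, we have $K^2_{W_k}=d-1-c/n_k$, where $c=n\,(H\cdot F)>0$ is computed on $W$. The limit is $d-1$.

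\textbf{Case (2).} The type is (B), $a\to\infty$, and $u$ is constant. Let $x_u$ be the value of $x(F)$ after the $u$ windings at the right end of $W$. By Lemma~\ref{limit}, the limit is $d-1+x_u$.

\textbf{Case (3).} The type is (B), and $a,u\to\infty$. Then $\theta<2$ and $\theta\to2$. The limit is $d$.

In each case the limit is larger than every term. So it is an accumulation point, which proves (1). This also shows that $\V$ is well ordered, and that every point of $\Acc(\V)$ has the form stated in (3). Conversely, the numbers $d-1+x(F)$ lie in $\Acc(\V)$ by Lemma~\ref{limit}.

In Case (2) the tail starts with $2^u$, so $u/(u+1)\le x_u<1$. The sequence $(x_u)$ depends only on the primitive chain and on the positions of the handles. So the non-integral points of $\Acc(\V)$ in a bounded interval lie in a finite union of sequences, each of which is finite or tends to a positive integer from below. Hence $\Acc(\Acc(\V))\subseteq\Z_{>0}$.

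For every $d\ge1$, Examples~\ref{tetragonal}(i) and~\ref{coble} give a stable surface with two disjoint handles, one at each end. Then $d-1+x_u\in\Acc(\V)$ for all $u$, and so $d\in\Acc(\Acc(\V))\subseteq\Acc(\V)$. This completes (3) and the first part of (4). It also shows that each set $\V\cap(d-1,d)$ has order type $\omega^2$. Thus $\V$ has order type $\omega^3$.
\end{proof}

\begin{remark}
In the situation of \cite[Thm.~1.9]{Tor}, every accumulation point comes from singularities obtained from one fixed chain by the T-chain algorithm \cite[Lemma~4.14]{Tor}. Along them $n(1-\theta)$ is constant. So the accumulation points in that theorem are integers.
\end{remark}

We now turn to Theorem~\ref{small}.

\begin{proposition}\label{minimum}
Every stable pair has $H^2\ge1/19$. Equality forces $C=[2,4,3]$, up to reversal.
\end{proposition}

\begin{proof}
Windings increase the volume strictly, so we may assume that the pair is primitive. If $s=0$ the volume is an integer, so let $s>0$. For $Z=\sum x_iC_i$ and $x_0=x_{r+1}=1$, we have
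$$\sum_{i=0}^r(x_i-x_{i+1})^2+\sum_{i=1}^r(b_i-2)x_i^2=2-\theta-(Z-A)^2 .$$
So $2-\theta$ is the minimum of the left side. List the indices $i$, each one $b_i-2$ times, as $p_1\le\dots\le p_s$. Put $p_0=0$, $p_{s+1}=r+1$ and $g_k=p_{k+1}-p_k$. Minimizing over the remaining variables gives
$$2-\theta=\min_y\Big(\sum_{k=0}^s\frac{(y_k-y_{k+1})^2}{g_k}+\sum_{k=1}^sy_k^2\Big),$$
where $y_0=y_{s+1}=1$, and where $g_k=0$ stands for the constraint $y_k=y_{k+1}$. Hence, for fixed $s$, the number $\theta$ is nondecreasing in each $g_k$.

In particular $\theta\ge\theta[s+2]=4/(s+2)$. If $d=2$, then $s\le8$ and $H^2=\theta\ge2/5$. If $d\ge3$, then $H^2>1$. So let $d=1$. Then $H^2=\theta-1$ and $s\le4$. We may assume that $g_0\ge g_s$. If $g_s\ge2$, then
$$\theta\ge\theta[2,s+2,2]=1+\frac1{s+1}\ge\frac65.$$
So let $g_s=1$. Then $s\le3$, by Lemma~\ref{twice} and Theorem~\ref{bounds}. T-chains have $\theta=1$, so they do not occur.

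If $s=1$, then $\theta\ge\theta[3]=4/3$. If $s=2$, then $g_0=1$ gives a T-chain, and $g_0\ge2$ gives $\theta\ge\theta[2,4]=8/7$. Let $s=3$. If $g_0=1$, dropping the term $y_2^2$ and comparing with the case $s=2$ gives $\theta\le1$, which is excluded. If $g_0\ge3$, then $\theta\ge\theta[2,2,5]=14/13$. If $g_0=2$ and $g_2=0$, then $C$ is $[2,5]$ or $[2,3,2^c,4]$, and these are T-chains. Finally, let $g_0=2$ and $g_2\ge1$. Then either $C=[2,4,3]$ and $\theta=20/19$, or
$$\theta\ge\min\big(\theta[2,3,3,3],\,\theta[2,4,2,3]\big)=\min\Big(\frac{18}{17},\frac{31}{29}\Big)>\frac{20}{19}.\qedhere$$
\end{proof}

\begin{proposition}\label{tails}
The nonempty tails of handles of stable pairs with $d=1$ are exactly the following, where $u\ge0$ and $2\le v\le9$:
\begin{itemize}
\item[(i)] $[2^u,3+u]$ and $[2^u,3,2^{v-2},2+u]$;
\item[(ii)] $[2^u]$ with $u\ge1$, and $[2^u,3,2^{v-2}]$.
\end{itemize}
\end{proposition}

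\begin{proof}
Take the pairs of Example~\ref{coble}, and wind once along $F$ and $u$ times along $G$. For the successor of $F$, the first type gives the tails (i). The second type gives the tails (ii) with $u\ge1$. The tails (ii) with $u=0$ already appear in (i).

Conversely, consider a handle whose tail has an entry at least $3$. Obtain its pair from an unwound pair $(X,C)$ by windings. The handle misses the right end. So, by Lemma~\ref{words}, we may take the windings to be of type (B), and the handle comes from a handle $F$ of $(X,C)$ joining $C_1$ to $C_j$. Let $u\ge0$ be the number of windings at the right end, along a handle $G$ joining $C_r$ to $C_i$. We have $b_1\ge3$, and $b_r\geq 3$ if $u\geq1$. Let $l$ be the length of the right string of $C$, and put $p=r-l$. Our assumption on the tail gives $p>j$. In particular $s\ge2$, and Proposition~\ref{zariski} applies, with $N_1=0$.

Put $e=1$ if the right end is special, and $e=0$ otherwise. If $e=1$, then $u=0$, and we let $C_i$ denote the component outside the string which meets $L_2$. By \eqref{sformula} we have $s\le2+e$. If $e=1$, then for $h\le p$,
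$$0\le P\cdot C_h=b_h-2-\one{h=1}-\one{h=p}-\one{h=i}.$$
So in both cases $b_h-2=\one{h=1}+\one{h=p}+e\,\one{h=i}$ for all $h$, and $P\cdot C_h=0$ for $h\le j$. The curve $F$ is not $L_2$. By \eqref{Z} it is disjoint from $N_2$, so $P\cdot F=0$.

Let $\Gamma=2F+C_1+\dots+C_j$. Then $\Gamma^2=1$, unless $e=1$ and $i\le j$, in which case $(\Gamma+L_2)^2=1$. Thus the nef divisor $P$ is orthogonal to a class of positive square, and so $P\equiv0$. By \eqref{sformula}, the number $\kappa_2$ is an integer, so $l=0$ or $e=1$. Moreover $2K\equiv N_2-C$ is not pseudo-effective, as one sees after contracting $N_2$. Since $\chi(\cO_X)\ge1$, the surface $X$ is rational. From $K^2=d-s=-1-e$ we get $r\le10+e$.

If $e=u=0$, the tail is $[3,2^{r-j-1}]$ with $r-j\le9$, which is in (i). Otherwise, let $\tau\colon X\to Y$ contract $F$ together with $G$ if $u\ge1$, or together with $N_2$ if $e=1$. Then $K_Y^2=1$ in the first case, and $K_Y^2=l$ in the second.

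\textbf{Case (1).} Assume that $i\le j$, and put $c=p-j$. The tail is $[2^{u+l},3,2^{c-1}]$, so we must show that $c\le8$. If $u\ge1$, the curves $C_{j+1},\dots,C_r$ map to a chain of $c$ curves of self-intersection $-2$ in $Y$, and $Y$ has Picard number $9$. If $e=1$, then $l\ge2$, because $l=1$ forces $i=p$. Hence $c=r-l-j\le8$.

\textbf{Case (2).} Assume that $i>j$. Then $\Gamma=\tau^*\tau_*\Gamma$, with $(\tau_*\Gamma)^2=1$ and $K_Y\cdot\tau_*\Gamma=K\cdot\Gamma=-1$. The Hodge index theorem gives $K_Y^2=1$ and $\tau_*\Gamma\equiv-K_Y$. In particular, if $e=1$, then $l=1$ and $i=p$. Now $\tau^*K_Y\cdot C_{j+1}=-\Gamma\cdot C_{j+1}=-1$. On the other hand, the values of the $b_h$ show that $\tau^*K_Y\cdot C_h=0$ whenever $j<h\le p$ and $h\ne i$. So $i=j+1$. If $e=1$, the tail is $[2,4]$. If $u\ge1$, it is $[2^u,3+u]$ or $[2^u,3,2^{v-2},2+u]$ with $v=r-j\le9$. All of these are in (i).
\end{proof}

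\begin{proof}[Proof of Theorem~\ref{small}]
The lower bound and the case of equality are Proposition~\ref{minimum}. The value $1/19$ is attained in Example~\ref{coble} with $v=1$.

By Theorem~\ref{acc}(3), the accumulation points smaller than $1$ are the reciprocals of the tails in Proposition~\ref{tails}. For a rational number $y>1$, induction on $u$ gives
$$\frac1{[2^u,y]}=1-\frac{1}{u+1+\frac1{y-1}} .$$
For the tails (i) we have $y-1=[2^{v-1},2+u]$, where $v=1$ stands for $[2^u,3+u]$. So $1/(y-1)=1-1/w$ with $w=v+1/(u+1)$, and the reciprocal of the tail is $\xi(u,w)$. For $[2^u,3,2^{v-2}]$ we have $1/(y-1)=1-1/v$, which gives $\xi(u,v)$. Finally $1/[2^u]=\xi(u,1)$.
\end{proof}

For $d\ge2$, Theorem~\ref{primitive} confines the accumulation points in $(d-1,d)$ to finitely many explicit sequences. We have not determined which of these candidates occur. We finish with two questions.

\begin{question}
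Which tails occur for a given $d\ge2$?
\end{question}

\begin{question}
Is $\V$ closed in $\mathbb{R}$?
\end{question}

\end{document}
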